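# Exact polygonal surface waves of arbitrary amplitude in a trapped Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stirred condensates can deform into rotating polygons, which have been interpreted with the linear surface-mode law $\Omega=\omega_t/\sqrt l$. We solve the nonlinear Thomas–Fermi equations in closed form for rigidly rotating $l$-gons, for every $l$ and every amplitude up to a cusped limiting shape. The solutions include free waves in a harmonic trap, for which the linear law is exact, and waves driven by a rotating potential. The free waves carry vorticity for $l\ge3$. A second family is vortex-free and lives in a softened circular trap. We prove that, up to center-of-mass motion, circular flows and the free waves are the only smooth density-preserving motions of a single-peaked planar cloud in a harmonic trap that exist for all time. We also prove that solutions of the Gross–Pitaevskii equation follow these polygons for arbitrarily many revolutions in the Thomas–Fermi limit.

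---

***Introduction.***—The edge of a trapped Bose–Einstein condensate (BEC) supports waves with angular momentum $l$ and frequency $\sqrt l\,\omega_t$, where $\omega_t$ is the radial trap frequency [1]. They have been excited by optical potentials [2] and by modulating the interaction [3]. Their linear spectrum is also known when the cloud contains a vortex array [4,5].

Zhu and An [6] found numerically that a laser beam circling at $\Omega\approx\omega_t/\sqrt l$, with $2\le l\le8$, deforms an oblate BEC into a nearly rigidly rotating polygon. They accounted for the frequencies by linear theory, although the deformations are large. Exact rotating states of finite amplitude are known for $l=2$, where the cloud is an ellipse [7,8], as for water in a parabolic basin [9]. The triangular breather [10] is a nonlinear solution of a different kind, which pulsates without rotating. To our knowledge, no closed-form rotating polygon with $l\ge3$ has been given.

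Our construction draws on classical hydrodynamics. In Gerstner's wave the pressure is constant on each particle [11], and the same holds for its edge-wave [12] and cylindrical [13] analogues. The particle map used below is that of the Ptolemaic vortices of Abrashkin and Yakubovich [14]. For that map the pressure ordinarily varies along the boundary. We show that a harmonic force can cancel this variation. Planar flows with pressure constant on particles and no external force were partially linearized in Ref. [15] and integrated in Ref. [16].

In this paper we construct exact free and driven polygons (Theorem 1) and their vortex-free counterparts (Theorem 2). We then classify the density-preserving motions in a harmonic trap (Theorem 3) and carry the solutions over to the Gross–Pitaevskii (GP) equation (Theorem 4).

***Model.***—We measure time in units of $1/\omega_t$, length in units of the cloud size $R_0$, and energy in units of $m\omega_t^2R_0^2$. With the coupling absorbed into $\psi$, the undamped planar GP equation is

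$$
i\varepsilon\,\partial_t\psi=\Big[-\frac{\varepsilon^2}{2}\nabla^2+\frac{r^2}{2}+W+|\psi|^2\Big]\psi,\qquad \varepsilon=\frac{\hbar}{m\omega_tR_0^2}. \tag{1}
$$

Here $W$ is any potential added to the harmonic trap. The Thomas–Fermi regime is $\varepsilon\ll1$. It is described by

$$
\partial_tn+\nabla\cdot(n\mathbf v)=0,\qquad
\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\nabla\Big(h+\frac{r^2}{2}+W\Big)=0, \tag{2}
$$

where $h$ is the local chemical potential and $n=h_+=\max(h,0)$. The equations hold inside the cloud, whose rim $h=0$ moves with the fluid. A nonzero curl of $\mathbf v$ represents coarse-grained vortices [4,5].

We call a solution *density-preserving* if

$$
\nabla\cdot\mathbf v=0,\qquad (\partial_t+\mathbf v\cdot\nabla)h=0. \tag{3}
$$

Such a flow solves Eq. (2) for every equation of state $n=n(h)$. It also gives a three-dimensional solution for any axial frequency $\omega_z$: keep the same horizontal velocity and subtract $(\omega_z/\omega_t)^2x_3^2/2$ from $h$.

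Points of the plane are written $z=x+iy$. Throughout, $l\ge2$ is an integer and $k=l-1$.

***Results.***—We first follow the fluid particles, labeling each by a complex number $\zeta$.

**Theorem 1 (exact polygons).** *Let $\Omega$, $c$ and $\alpha$ be real with $|\alpha|<1$, let $\mu>0$, and put*

$$
\beta=l\Omega-k\alpha,\qquad \Lambda=\Omega^2+k(\Omega-\alpha)^2-1,\qquad s=k|c||\zeta|^{k-1}.
$$

*Define*

$$
z(\zeta,t)=\zeta e^{i\alpha t}+c\,\bar\zeta^{\,k}e^{i\beta t}, \tag{4}
$$

$$
h=\mu-\tfrac12(1-\alpha^2)|\zeta|^2+\tfrac12(\beta^2-1)c^2|\zeta|^{2k}, \tag{5}
$$

$$
W=c\Lambda\,\mathrm{Re}\,w^l,\qquad w=\zeta e^{i(\alpha-\Omega)t}. \tag{6}
$$

*Suppose that the first zero $|\zeta|=\rho_b$ of $h$ is simple and that $s$ has a value $s_b<1$ there. Then $\mathbf v=\partial_tz$ and $h$, on $|\zeta|\le\rho_b$, form an exact density-preserving solution of Eq. (2). The density and $W$ are $l$-fold symmetric and rotate rigidly at angular velocity $\Omega$.*

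*Proof.* On the label disc, the second term of Eq. (4) has Lipschitz constant $s_b<1$, so the map is one-to-one. Its Jacobian is $1-s^2$, independent of time. Since $h$ depends only on the label, Eq. (3) holds, and so does the continuity equation.

The force equation is equivalent to $d(h+W)=-\mathrm{Re}[\,\overline{(z_{tt}+z)}\,dz\,]$, with $d$ taken at fixed $t$. We have

$$
z_{tt}+z=(1-\alpha^2)\zeta e^{i\alpha t}+(1-\beta^2)c\,\bar\zeta^{\,k}e^{i\beta t}.
$$

Using $\zeta^kd\zeta=d\zeta^l/l$ and $\bar\zeta\,d\bar\zeta^{\,k}=k\,d\bar\zeta^{\,l}/l$, we obtain

$$
-\mathrm{Re}[\,\overline{(z_{tt}+z)}\,dz\,]
=dh+\frac cl\,(\beta^2+k\alpha^2-l)\;d\,\mathrm{Re}\big[\zeta^le^{i(\alpha-\beta)t}\big].
$$

Since $\beta^2+k\alpha^2-l=l\Lambda$ and $\alpha-\beta=l(\alpha-\Omega)$, the last term is $dW$.

Finally, $z=e^{i\Omega t}(w+c\bar w^k)$, while $h$ and $W$ depend only on $w$ and are unchanged by $w\to e^{2\pi i/l}w$. This proves the rigid rotation and the symmetry. ∎

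No stirrer is needed when $\Lambda=0$. In physical units this condition is

$$
l\Omega=(l-1)\alpha\pm\sqrt{l\omega_t^2-(l-1)\alpha^2}. \tag{7}
$$

We call these solutions *free waves*. Equation (7) is the linear dispersion law of Chevy and Stringari [5], and it now holds **at every amplitude**. For $\alpha=0$ each particle moves on a circle, and the polygon turns at exactly $\Omega=\pm\omega_t/\sqrt l$.

For a free wave, $\beta^2-1=k(1-\alpha^2)$, and Eq. (5) becomes

$$
h=\mu-(1-\alpha^2)I,\qquad I=\tfrac12\big(|\zeta|^2-kc^2|\zeta|^{2k}\big). \tag{8}
$$

Here $2\pi I$ is the area inside a density contour. Since $I$ increases with $|\zeta|$ while $s<1$, every $s_b<1$ is attained. At fixed $\alpha$ and atom number, the deformation changes neither the peak density nor the area of the cloud.

The rim is a hypotrochoid, with

$$
\frac{r_{\max}}{r_{\min}}=\frac{k+s_b}{k-s_b}.
$$

Its curvature has the sign of $1-ks_b^2+(k-1)s_b\cos l\theta$, where $\theta=\arg w$ and $c>0$. The minimum of this expression is $(1-ks_b)(1+s_b)$, so the cloud is convex exactly when $s_b\le1/k$. For $l\ge3$ the rim tends to an $l$-cusped hypocycloid as $s_b\to1$. Table I lists these thresholds.

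**Table I.** Free waves with $\alpha=0$.

| $l$ | $\Omega/\omega_t$ | largest convex $r_{\max}/r_{\min}$ | cusped limit of $r_{\max}/r_{\min}$ |
|---|---|---|---|
| 3 | $1/\sqrt3$ | $5/3$ | $3$ |
| 4 | $1/2$ | $5/4$ | $2$ |
| 5 | $1/\sqrt5$ | $17/15$ | $5/3$ |
| any $l\ge3$ | $1/\sqrt l$ | $(k^2+1)/(k^2-1)$ | $l/(l-2)$ |

Off resonance, Theorem 1 describes a cloud locked to a stirrer. For $\alpha=0$ and $W=-F\,\mathrm{Re}\,w^l$ it gives the exact response

$$
c=\frac{F}{1-l\Omega^2}. \tag{9}
$$

To leading order in the amplitude, this stirrer is a rotating multipole of order $l$. At finite amplitude its shape depends on $c$ through Eq. (4).

Differentiating Eq. (4) gives the vorticity

$$
\nabla\times\mathbf v=\frac{2(\alpha-\beta s^2)}{1-s^2}. \tag{10}
$$

If $\beta>0$ and $\alpha>\beta s_b^2$, it is positive everywhere, as in a vortex array of one sign. For $l=2$, the choice $\alpha=\beta c^2$ removes it and recovers the free ellipses of Ref. [7]. For $l\ge3$ the vorticity of a free wave cannot vanish identically, although for $\alpha=0$ it is only of second order in the amplitude.

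Vortices can be avoided altogether by changing the radial trap at that same order. The velocity field required is the classical one for a liquid in a rotating vessel [17].

**Theorem 2 (vortex-free polygons).** *Let $l\ge3$, $c>0$, $r_*=(lc)^{-1/(l-2)}$ and $0<\mu<\mu_*=(l-2)r_*^2/2l$. With $Z=ze^{-i\Omega t}$, put*

$$
\mathbf v=\nabla\varphi,\qquad \varphi=c\,\Omega\,\mathrm{Im}\,Z^l,\qquad h=\mu-\frac{r^2}{2}+c\,\mathrm{Re}\,Z^l. \tag{11}
$$

*The component of $\{h>0\}$ containing the origin is a smooth bounded cloud. On it, Eq. (11) is an exact density-preserving solution of Eq. (2) with*

$$
W=c\,(l\Omega^2-1)\,\mathrm{Re}\,Z^l-\tfrac12(lc\,\Omega)^2r^{2k}. \tag{12}
$$

*Proof.* We have $\partial_rh<0$ for $0<r<r_*$, and $h\le\mu-\mu_*<0$ on $r=r_*$. The cloud is therefore bounded and star-shaped, and $h$ has a simple zero on its rim.

The potential $\varphi$ is harmonic, and the gradients of $\mathrm{Re}\,Z^l$ and $\mathrm{Im}\,Z^l$ are orthogonal. Hence $\mathbf v\cdot\nabla h=-l\varphi=-\partial_th$, which gives Eq. (3). Also

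$$
\partial_t\varphi=-cl\Omega^2\,\mathrm{Re}\,Z^l,\qquad |\nabla\varphi|^2=(lc\,\Omega)^2r^{2k}.
$$

Thus $\partial_t\varphi+\frac12|\nabla\varphi|^2+h+\frac12r^2+W=\mu$. The gradient of this identity is the force equation. ∎

At $\Omega=1/\sqrt l$ the rotating part of $W$ vanishes. The polygon then turns freely in the static circular trap $\frac12r^2-\frac12lc^2r^{2k}$, which increases with $r$ throughout the cloud. For $l=3$ the softening is quartic. Taking $c=1/3$ and $\mu\to\mu_*=1/6$, we find in the rotating frame

$$
h\to\tfrac16(1+2x)\big[(1-x)^2-3y^2\big],
$$

so the limiting cloud is an equilateral triangle.

We next show that, in the harmonic trap, the free waves exhaust the noncircular density-preserving motions. We assume neither symmetry nor steady rotation. A cloud is *single-peaked* if the maximum of $h$ is its only critical point and all other level sets are simple closed curves.

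**Theorem 3 (classification).** *Consider a smooth, bounded, single-peaked, density-preserving solution of Eq. (2) in the plane, with $W=0$ and defined for all $t\in\mathbb R$. Up to a fixed rotation and an added center-of-mass oscillation $b_+e^{it}+b_-e^{-it}$, it is one of the following:*

1. *a circular flow $z=\zeta e^{i\alpha(|\zeta|)t}$;*
2. *a free wave, given by Eqs. (4), (7) and (8) for some $l\ge2$ and $|\alpha|<1$, with $s<1$ inside the cloud.*

*Proof.* **Step 1: a linear equation on each contour.** Label the particles by action–angle variables $(I,\theta)$ of the initial density contours, with $2\pi I$ the enclosed area. The flow preserves area, so at all times

$$
\mathrm{Im}(\bar z_Iz_\theta)=1. \tag{13}
$$

It follows that $\nabla I=-iz_\theta$. Since $h$ depends only on $I$, the force equation is linear, as in the force-free case [15]:

$$
z_{tt}+z=-if(I)\,z_\theta,\qquad f=-dh/dI>0.
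$$

Write $z=\sum_jz_j(I,t)e^{ij\theta}$. The force equation and the formula for the enclosed area give

$$
\ddot z_j+(1-jf)z_j=0,\qquad \sum_jj|z_j|^2=2I. \tag{14}
$$

These imply that $\sum_j(|\dot z_j|^2+|z_j|^2)$ is conserved. Each $z_j$ is therefore bounded for $t\in\mathbb R$. So $z_j$ vanishes if $jf>1$, and is constant in time if $jf=1$.

Let $G$ be the set of $I$ near which either $1/f$ is never an integer or $f$ is constant. It is open and dense, because its complement lies in the boundary of a closed set. Locally on $G$,

$$
z=\sum_pb_p(I)\,e^{i(j_p\theta+\omega_p(I)t)},\qquad \omega_p^2=1-j_pf, \tag{15}
$$

with real $\omega_p$ and distinct pairs $(j_p,\omega_p)$. Primes will denote $d/dI$. By smoothness, $b_p$ and $b_p'$ decay faster than any power of $|j_p|$, so the series below converge absolutely.

**Step 2: the area constraint separates into pairs.** Substituting Eq. (15) into Eq. (13) gives

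$$
\sum_{p,q}\Big[j_pb_p\bar b_q'+j_q\bar b_qb_p'+it\,(j_q\omega_p'-j_p\omega_q')\,b_p\bar b_q\Big]
e^{i(j_p-j_q)\theta+i(\omega_p-\omega_q)t}=2.
$$

The points $(j_p,\omega_p)$ lie on a parabola. For $p\ne q$ we have $\omega_p\ne\omega_q$ and

$$
\omega_p+\omega_q=-f\,\frac{j_p-j_q}{\omega_p-\omega_q}.
$$

The two differences therefore determine the ordered pair $(p,q)$, and no two off-diagonal terms share an exponential.

The total coefficient of $t$ is almost periodic in $t$ and tends to zero as $t\to\infty$, so it vanishes. Uniqueness of almost periodic expansions now gives, for all $p\ne q$,

$$
j_pb_p\bar b_q'+j_q\bar b_qb_p'=0, \tag{16}
$$

$$
(j_q\omega_p'-j_p\omega_q')\,b_p\bar b_q=0. \tag{17}
$$

Apply the same uniqueness to the area sum in Eq. (14). It shows that, for each $j\ne0$, at most one sign of $\omega$ has nonzero amplitude. Thus $a_j=|z_j|$ is independent of time for $j\ne0$. By continuity this holds for all $I$.

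**Step 3: at most two modes survive.** In Eq. (16), take $j_p=0$ and any $q$ with $j_qb_q\ne0$, which exists because $I>0$. Then $b_p'=0$, so $z_0$ is independent of $I$. Letting $I\to0$ identifies $z_0(t)$ with the position of the density peak. It solves $\ddot z_0+z_0=0$, and we subtract it. Every contour then winds once around the origin.

Multiply Eq. (16) by $\bar b_pb_q$, take the real part, and sum over the signs of the frequencies. For distinct nonzero $j$ and $m$ this gives

$$
j\,a_j^2\,(a_m^2)'+m\,a_m^2\,(a_j^2)'=0, \tag{18}
$$

first on $G$ and then everywhere by continuity.

Suppose that three or more of the $a_j$ are nonzero at some $I$. The corresponding numbers $(a_j^2)'/(ja_j^2)$ are pairwise opposite, so they all vanish. Any $a_j^2$ that vanishes at this $I$ also has zero derivative there. This contradicts $\sum_jj(a_j^2)'=2$.

Each contour thus contains at most two Fourier modes. Their moduli differ, since otherwise the contour would pass through the origin. The winding number is the index of the larger mode, so $a_1>a_j$ for all $j\ne0,1$ and all $I$.

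Equation (18) with $m=1$ now integrates to $a_j=C_ja_1^{-j}$ throughout the cloud. Since $a_1\to0$ at the peak and $a_j<a_1$, we have $C_j=0$ for $j\ge2$. At most one constant $C_{-k}$, with $k\ge1$, can be nonzero.

**Step 4: the two cases.** If all $C_{-k}$ vanish, the flow is circular.

Otherwise, apply Eq. (17) to the modes $1$ and $-k$. Where $f$ is not locally constant on $G$, we have $\omega_p'=-j_pf'/2\omega_p$, and Eq. (17) gives $f'(1/\omega_p-1/\omega_q)=0$. Hence $f'=0$ on $G$, and $f$ is constant.

By continuity, the two frequencies are constants $\alpha$ and $\beta$ with $\alpha^2=1-f$ and $\beta^2=1+kf$. Thus $|\alpha|<1$ and $\beta^2+k\alpha^2=l$, which is $\Lambda=0$.

Equation (16) integrates to $b_{-k}=c\,\bar b_1^{\,k}$, and a fixed rotation makes $c$ real. Setting $\zeta=b_1(I)e^{i\theta}$ gives Eq. (4).

Finally, the area sum gives $(a_1^2)'(1-s^2)=2$. Since $s<1$ near the peak, $s<1$ throughout the interior. ∎

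Together with Eq. (10), Theorem 3 shows that the only vortex-free flows in this class are the cloud at rest and the ellipses of Ref. [7], up to center-of-mass motion. A single-peaked polygon with $l\ge3$ that persists in a purely harmonic trap must therefore either carry vorticity or compress its fluid elements.

It remains to restore the quantum pressure and the quantization of circulation. We use the modulated-energy method of Brenier [18] and of Lin and Zhang [19]. Beyond a neighborhood of the cloud, we continue $W$ as a smooth, compactly supported function that rotates at $\Omega$.

**Theorem 4 (GP dynamics).** *Let $0<\varepsilon\le1/2$ and $t\ge0$.*

*(i) Let $n$ be the density of any solution in Theorem 1 or 2. Add to Eq. (1) any smooth potential $W_1(\mathbf r,t)$ that is bounded with all its derivatives and has $|\nabla W_1|\le\delta$, such as a weak Gaussian beam. There is an initial wave function for which*

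$$
\big\||\psi(t)|^2-n(t)\big\|_{L^2}\le C\Big(\sqrt{\varepsilon\ln(1/\varepsilon)}+\delta t\Big)e^{Ct}. \tag{19}
$$

*The constant $C$ is independent of $\varepsilon$, $\delta$ and $t$. For the solutions of Theorem 2, the initial state can be chosen vortex-free.*

*(ii) Let $W=W_1=0$. Let $n$ be the free wave with $\alpha=0$, $\Omega=1/\sqrt l$, $\mu=1/2$ and sufficiently small $c>0$. There is a vortex-free initial state for which*

$$
\big\||\psi(t)|^2-n(t)\big\|_{L^2}\le C\Big(c^2+\varepsilon\sqrt{\ln(1/\varepsilon)}\Big)e^{Cct}, \tag{20}
$$

*with $C$ depending only on $l$.*

*Proof.* **Step 1: extension past the rim.** The explicit solution continues smoothly to a neighborhood of the cloud, with $h<0$ beyond the rim. Let $\chi$ be a co-rotating cutoff supported in this neighborhood and equal to 1 near the cloud. Let $\Psi$ be the stream function of $\mathbf v$, and put $\alpha=0$ in the case of Theorem 2. Define

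$$
\mathbf u=\nabla^\perp\Big[\chi\Psi+(1-\chi)\frac{\alpha r^2}{2}\Big],\qquad
\tilde h=\chi h+(1-\chi)\Big[h_*-(1-\alpha^2)\frac{r^2}{2}\Big].
$$

Choose the constant $h_*$ so that the last bracket is negative on the support of $1-\chi$. Then $\nabla\cdot\mathbf u=0$, $\nabla\mathbf u$ is bounded, and $\tilde h_+=n$. The residuals

$$
\mathbf R_1=\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla\big(\tilde h+r^2/2+W\big),\qquad
R_2=\partial_t\tilde h+\mathbf u\cdot\nabla\tilde h
$$

vanish near the cloud and at large $r$. They are bounded, and $\tilde h\le-\kappa$ on their support for some $\kappa>0$.

**Step 2: the energy estimate.** The defocusing equation (1) is globally well posed for $\psi\in H^1$ with $r\psi\in L^2$ [20]. Put $\mathbf D=\varepsilon\nabla-i\mathbf u$, $\mathbf J=\varepsilon\,\mathrm{Im}(\bar\psi\nabla\psi)$ and $\tilde h_-=\max(-\tilde h,0)$. Define

$$
E=\int\Big[\tfrac12|\mathbf D\psi|^2+\tfrac12\big(|\psi|^2-n\big)^2+|\psi|^2\,\tilde h_-\Big].
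$$

Since $\int n^2$ is constant in time,

$$
E=\int\Big[\tfrac{\varepsilon^2}{2}|\nabla\psi|^2+\tfrac12|\psi|^4\Big]-\int\mathbf J\cdot\mathbf u+\int|\psi|^2\big(\tfrac12|\mathbf u|^2-\tilde h\big)+\text{const}.
$$

Let $U=r^2/2+W+W_1$. The first integral changes at the rate $-\int\mathbf J\cdot\nabla U$. The mass and momentum balances are

$$
\partial_t|\psi|^2+\nabla\cdot\mathbf J=0,
$$

$$
\partial_tJ_b+\varepsilon^2\partial_a\mathrm{Re}(\partial_a\bar\psi\,\partial_b\psi)+\partial_b\Big(\tfrac12|\psi|^4-\tfrac{\varepsilon^2}{4}\nabla^2|\psi|^2\Big)=-|\psi|^2\partial_bU.
$$

They hold in integrated form for these solutions by the usual regularization. The pressure term drops out against $\mathbf u$, because $\nabla\cdot\mathbf u=0$. We also have the identity

$$
\varepsilon^2\mathrm{Re}(\partial_a\bar\psi\,\partial_b\psi)=\mathrm{Re}(\overline{D_a\psi}\,D_b\psi)+u_aJ_b+u_bJ_a-|\psi|^2u_au_b.
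$$

Collecting terms gives

$$
\dot E=-\int\mathrm{Re}(\overline{D_a\psi}\,D_b\psi)\,\partial_au_b-\int(\mathbf J-|\psi|^2\mathbf u)\cdot(\mathbf R_1+\nabla W_1)-\int|\psi|^2R_2.
$$

Now $|\mathbf J-|\psi|^2\mathbf u|\le|\psi||\mathbf D\psi|$, and the mass on the support of the residuals is at most $E/\kappa$. With $M=\int|\psi|^2$, the Cauchy–Schwarz inequality yields

$$
\dot E\le KE+\delta\sqrt{2ME},\qquad
K=2\|\nabla\mathbf u\|_\infty+\sqrt{2/\kappa}\,\|\mathbf R_1\|_\infty+\|R_2\|_\infty/\kappa.
$$

Hence, for any initial state,

$$
\sqrt{E(t)}\le\Big(\sqrt{E(0)}+\delta t\sqrt{M/2}\Big)e^{Kt/2}. \tag{21}
$$

**Step 3: initial states.** At $t=0$ put $A=n/\sqrt{n+\varepsilon}$. Then $0\le n-A^2\le\varepsilon$. Since $h$ has a simple zero at the rim, $\int|\nabla A|^2\le C\ln(1/\varepsilon)$.

For Theorem 2, the vortex-free state $\psi=Ae^{i\varphi/\varepsilon}$ therefore has $E(0)\le C\varepsilon^2\ln(1/\varepsilon)$.

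For Theorem 1, choose smooth functions $\chi_\nu$ with $\sum_\nu\chi_\nu^2=1$ on the cloud. Take their supports to have bounded overlap and diameter $O(\sqrt\varepsilon)$, centered at points $\mathbf r_\nu$, with $|\nabla\chi_\nu|\le C/\sqrt\varepsilon$. Let $g_\nu$ be independent standard complex Gaussian variables, and set

$$
\Phi=\sum_\nu g_\nu\chi_\nu\,e^{i\mathbf u(\mathbf r_\nu)\cdot\mathbf r/\varepsilon},\qquad
\eta=\frac{\Phi}{\sqrt{|\Phi|^2+\varepsilon}},\qquad \psi=A\eta.
$$

At each point of the cloud, $\Phi$ is a standard complex Gaussian and $\langle|\mathbf D\Phi|^2\rangle\le C\varepsilon$. By Gaussian regression, $\mathbf D\Phi=\mathbf b\Phi+\mathbf Y$, where $\mathbf Y$ is independent of $\Phi$ and $|\mathbf b|^2+\langle|\mathbf Y|^2\rangle\le C\varepsilon$.

The variable $|\Phi|^2$ is exponentially distributed, and $|\mathbf D\eta|^2\le4|\mathbf D\Phi|^2/(|\Phi|^2+\varepsilon)$. It follows that

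$$
\langle|\mathbf D\eta|^2\rangle\le C\varepsilon\ln(1/\varepsilon),\qquad \big\langle(1-|\eta|^2)^2\big\rangle\le\varepsilon.
$$

Thus $\langle E(0)\rangle\le C\varepsilon\ln(1/\varepsilon)$, and some realization obeys the same bound. In both constructions $M\le\int n$, so Eq. (21) proves (i).

**Step 4: small amplitude.** For (ii), take $h_*=\mu$ and a fixed cutoff that equals 1 for $r\le2$ and 0 for $r\ge3$. For small $c$ we may take $\kappa=1$. The quantities $\nabla\mathbf u$, $\mathbf R_1$ and $R_2$ are all $O(c)$, so $K\le Cc$.

At $t=0$ the velocity in the cloud is

$$
i\sqrt l\,c\,\bar\zeta^{\,k}=\nabla\varphi+O(c^2),\qquad \varphi=c\,l^{-1/2}\,\mathrm{Im}\,z^l.
$$

The vortex-free state $Ae^{i\varphi/\varepsilon}$ therefore has $E(0)\le C[c^4+\varepsilon^2\ln(1/\varepsilon)]$. Equation (21) gives Eq. (20). ∎

With $W_1=0$, Eq. (19) keeps a polygon of any admissible amplitude intact for a number of revolutions proportional to $\ln(1/\varepsilon)$. Part (ii) concerns an initially vortex-free cloud in a purely harmonic trap. If $\varepsilon\sqrt{\ln(1/\varepsilon)}\le c^2$, the error stays small compared with the $O(c)$ deformation for a time of order $c^{-1}\ln(1/c)$.

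***Conclusion.***—Rigidly rotating polygonal condensates exist in closed form for every $l$ and at large deformation. They rotate at exactly $\omega_t/\sqrt l$ in a harmonic trap when they carry the vorticity (10) with $\alpha=0$, and they do so without vortices in the softened trap of Theorem 2. The free waves, circular flows and center-of-mass oscillations account for all smooth density-preserving motions of a single-peaked planar cloud that persist for all time in a harmonic trap. GP solutions follow the polygons with an explicit rate of convergence.

We have not treated the damping or the impenetrable off-center beam of Ref. [6]. Nor do we claim stability beyond the times allowed by Theorem 4; even the elliptical states can be dynamically unstable [8].
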